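\documentclass[reqno, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm, heightrounded]{geometry}
\usepackage{fancybox}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{citecolor=red, linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hs}{\dot{H}^s(\R^n)}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\msq}{\mathscr{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\textup{d}}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

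\begin{document}
\title[A short proof of sharp stability for fractional Sobolev inequalities]{A short proof of the sharp stability estimates for \\ critical points of fractional Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Kim, and Wei on the stability of critical points of the fractional Sobolev inequality near a sum of bubbles, for every $s \in (0,\frac n2)$.
Both the estimate and its optimality are obtained in $\Hs$, without pointwise bounds for the remainder, bubble trees, or blow-up analysis.
\end{abstract}

\maketitle

\section{Introduction}
For $n \in \N$ and $s \in (0,\frac n2)$, let $\Hs$ be the real Hilbert space obtained by completing $C_c^\infty(\R^n)$ in the norm $\|u\| := \|(-\Delta)^{s/2}u\|_{L^2(\R^n)}$, and let $\dot H^{-s}(\R^n)$ be its dual. We put
\[\ga := \frac{n-2s}{2} \quad \text{and} \quad p := \frac{n+2s}{n-2s}, \quad \text{so that } \ga(p+1) = n.\]
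The fractional Sobolev inequality reads
\begin{equation}\label{eq:Sobolev}
S_{n,s}\|u\|_{L^{p+1}(\R^n)} \le \|u\| \quad \text{for } u \in \Hs.
\end{equation}
By a theorem of Lieb \cite{Lie}, its extremizers are the multiples of the bubbles
\[U[z,\lambda](x) = \alpha_{n,s}\left(\frac{\lambda}{1+\lambda^2|x-z|^2}\right)^{\ga}, \quad z \in \R^n,\ \lambda > 0.\]
Here $\alpha_{n,s} > 0$ is chosen so that the bubbles solve the Euler-Lagrange equation
\begin{equation}\label{eq:EL}
(-\Delta)^s u = |u|^{p-1}u \quad \text{in } \R^n.
\end{equation}
Let $\pi(x) = (2x, 1-|x|^2)/(1+|x|^2) \in \Sp^n$ be the inverse stereographic projection. The derivatives $\lambda^{-1}\pa_{z^a}U[z,\lambda]$ for $a \le n$ and $\lambda\pa_\lambda U[z,\lambda]$ are the functions
\begin{equation}\label{eq:Z}
Z^a[z,\lambda](x) = \ga\, U[z,\lambda](x)\, \pi_a(\lambda(x-z)), \quad a = 1,\ldots,n+1.
\end{equation}
The linearization of \eqref{eq:EL} at one bubble is described by the classical diagonalization of the conformal fractional Laplacian on the sphere; see Beckner \cite{Be} and Chen, Frank, and Weth \cite{CFW}.
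\begin{thmx}\label{thm:A}
Let $U = U[0,1]$ and $Kv = (-\Delta)^{-s}(pU^{p-1}v)$. If $Y$ is a spherical harmonic of degree $k \ge 0$ on $\Sp^n$, then $U \cdot (Y \circ \pi)$ is an eigenfunction of $K$ with eigenvalue $\mu_k = p\prod_{l=0}^{k-1}\frac{l+\ga}{l+\ga+2s}$. These eigenfunctions span a dense subspace of $\Hs$.
\end{thmx}
\noindent The numbers $\mu_k$ decrease strictly to $0$, and $\mu_1 = 1$. Hence the self-adjoint operator $K$ is compact on $\Hs$, and $\ker(I-K)$ is spanned by $Z^1[0,1],\ldots,Z^{n+1}[0,1]$.

\medskip
The stability of the extremizers of \eqref{eq:Sobolev} was settled in \cite{BE, CFW}. For equation \eqref{eq:EL}, the deficit is
\[\Gamma(u) := \left\|(-\Delta)^su - |u|^{p-1}u\right\|_{\dot H^{-s}(\R^n)}.\]
By the profile decompositions of Struwe \cite{St} and G\'erard \cite{Ge}, a non-negative function of bounded energy and small deficit is close to a sum of weakly interacting bubbles. The interaction within a family $\{U_i = U[z_i,\lambda_i]\}_{i=1}^\nu$ is measured by
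\begin{equation}\label{eq:qij}
q_{ij} := \left(\frac{\lambda_i}{\lambda_j} + \frac{\lambda_j}{\lambda_i} + \lambda_i\lambda_j|z_i-z_j|^2\right)^{-\ga} \quad \text{and} \quad \msq := \max_{i \ne j} q_{ij},
\end{equation}
with $\msq := 0$ if $\nu = 1$. The family is called $\delta$-interacting if $\msq \le \delta$. We write $\dist(u)$ for the distance in $\Hs$ from $u$ to the set of all sums of $\nu$ bubbles, and we define $\om(0) := 0$ and
\[\om(t) := \begin{cases}
t &\text{if } 2s < n < 6s \ (\text{that is, } p > 2),\\
t|\log t|^{\frac12} &\text{if } n = 6s \ (p = 2),\\
t^{\frac p2} &\text{if } n > 6s \ (p < 2).
\end{cases}\]

The purpose of this paper is to give a short proof of the following theorem of Chen, Kim, and Wei \cite[Theorem 1.1]{CKW}. We state its optimality part in a stronger form.
\begin{thm}\label{thm:main}
Let $n, \nu \in \N$ and $s \in (0,\frac n2)$. There are $\delta, C > 0$, depending only on $n$, $s$, and $\nu$, with the following property. If $u \in \Hs$ and
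\begin{equation}\label{eq:mainc}
\Big\|u - \sum_{i=1}^\nu U[\tilde z_i,\tilde\lambda_i]\Big\| \le \delta
\end{equation}
for a $\delta$-interacting family $\{U[\tilde z_i,\tilde\lambda_i]\}_{i=1}^\nu$, then some family of bubbles $\{U_i\}_{i=1}^\nu$ satisfies $\msq \le C\Gamma(u)$ and
\begin{equation}\label{eq:main}
\Big\|u - \sum_{i=1}^\nu U_i\Big\| \le C\begin{cases}
\Gamma(u) &\text{if } \nu = 1,\\
\om(\Gamma(u)) &\text{if } \nu \ge 2.
\end{cases}
\end{equation}

Conversely, let $\nu \ge 2$. To every family $\{U_i\}_{i=1}^\nu$ with $\msq$ small enough, one can associate $u \in \Hs$ in such a way that $\|u - \sum_{i} U_i\| + \Gamma(u) \to 0$ as $\msq \to 0$ and
\begin{equation}\label{eq:sharp}
\dist(u) \ge C^{-1}\om(\Gamma(u)) > 0.
\end{equation}
Thus \eqref{eq:main} fails if $\om$ is replaced by any function that is $o(\om(t))$ as $t \to 0$. In particular, neither the power of $\Gamma(u)$ nor that of the logarithm can be improved.
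\end{thm}

For $s = 1$, the theorem is due to Ciraolo, Figalli, and Maggi \cite{CFM} when $\nu = 1$, to Figalli and Glaudo \cite{FG} when $3 \le n \le 5$, and to Deng, Sun, and Wei \cite{DSW} when $n \ge 6$. De Nitti and K\"onig \cite{DK} treated one bubble for all $s$, and Aryan \cite{Ar} studied several bubbles for $s \in (0,1)$. For $n \ge 6s$, the proofs in \cite{DSW, CKW} rest on a linear theory in weighted $L^\infty$-spaces, which is established by blow-up along a bubble tree.

The closest simplification that we know of is in the later paper \cite{CKW2} on the Brezis-Nirenberg problem. There, Chen, Kim, and Wei observed that the upper bound needs the pointwise theory only in the borderline dimension, and they replaced the coercivity inequality by a blow-up argument. They still use pointwise estimates in the borderline dimension and in the proof of optimality.

Direct estimates of the interaction error have also been used for related equations. Wei and Wu \cite{WW} found the three rates in $\om$ for the Caffarelli-Kohn-Nirenberg inequality, where the bubbles are translates of one profile on a cylinder. For subcritical fractional Schr\"odinger equations, Chen, Fan, and Liao \cite{CFL} estimated the dual norm of the error from both sides, matched nearby configurations by positivity, and took corrected configurations as examples. A direct bound for a dual norm in dimension six appears in the work of Wei, Yan, and Yang \cite{WYY} on hyperbolic space.

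\medskip \noindent \textbf{Novelty of the proof.}
Apart from the basic properties of $\Hs$, the only results we quote are \eqref{eq:Sobolev}, the fact that the bubbles solve \eqref{eq:EL}, and Theorem \ref{thm:A}. Three observations replace the heavier parts of the earlier proofs.

\medskip \noindent (1) The error $E = (\sum_i U_i)^p - \sum_i U_i^p$ is comparable to a sum of positive terms involving two bubbles each, and any two bubbles become concentric after a M\"obius transformation. Thus $\|E\|_{\dot H^{-s}(\R^n)} \simeq \om(\msq)$ follows from a single one-dimensional integral. The dimension $n = 6s$ needs no separate argument.

\medskip \noindent (2) Once its approximate kernel is accounted for, the linearized operator at a sum of bubbles is, up to a small error, the \emph{product} of $\nu$ unitary conjugates of one invertible operator. Its uniform invertibility is then immediate.

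\medskip \noindent (3) The deficit $\Gamma$ is Lipschitz continuous, and it is comparable to $\om(\msq)$ at \emph{every} sum of bubbles near the given one. This bounds $\dist(u)$ from below without any information on the shape of the remainder.

\medskip
The remaining ideas are borrowed. The overall scheme of choosing the closest sum and testing against the dilation modes comes from \cite{CFM, FG, DSW}. The bounds for the two terms containing $\rho$ in Lemma \ref{lemma:proj} adapt inequalities from \cite[Section 3]{CKW}. The asymptotics of two-bubble integrals, and the use of weights that increase with the concentration, go back to Bahri \cite{Ba}. The use of conformal invariance and of the variable $\log|x|$ for the Riesz kernel follows Lieb \cite{Lie}. Observation (2) is in the spirit of the Birman-Schwinger analysis of distant potential wells, as in \cite{KS}.

\medskip \noindent \textbf{Organization of the paper.}
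Section \ref{sec:int} contains the estimates on sums of bubbles, and Section \ref{sec:lin} the linear theory. We prove \eqref{eq:main} in Section \ref{sec:stab} and \eqref{eq:sharp} in Section \ref{sec:sharp}. The integrals of two bubbles are computed in Appendix \ref{sec:app}.

\medskip \noindent \textbf{Notations.}

\medskip \noindent - The inner product of $\Hs$ is $\la \cdot,\cdot \ra$, and $\|\cdot\|$ also denotes the operator norm on this space. The norm of $\dot H^{-s}(\R^n)$ is $\|\cdot\|_{-s}$. Integrals with no domain are taken over $\R^n$.

\medskip \noindent - The constants in $\lesssim$, $\gtrsim$, $\simeq$, and $O(\cdot)$ depend only on $n$, $s$, and $\nu$. The symbol $o(\cdot)$ refers to the limit $\msq \to 0$, and is uniform in the family of bubbles.

\medskip \noindent - For small $t > 0$, the function $\om$ is increasing, $t \le \om(t)$, $\om(t)^2/t \to 0$ as $t \to 0$, and $\om(2t) \le 2\om(t)$. We use these properties without comment.

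\medskip \noindent - If $h \in L^{\frac{p+1}{p}}(\R^n)$, then $h \in \dot H^{-s}(\R^n)$ by \eqref{eq:Sobolev}, $\la (-\Delta)^{-s}h, v \ra = \int hv$, and
\begin{equation}\label{eq:Riesz}
\|h\|_{-s}^2 = \|(-\Delta)^{-s}h\|^2 = c_{n,s}\iint \frac{h(x)h(y)}{|x-y|^{2\ga}} \dd x \dd y
\end{equation}
with $c_{n,s} > 0$. The positivity of this kernel, H\"older's inequality, and \eqref{eq:Sobolev} give
\begin{equation}\label{eq:basic}
|g| \le h \ \Rightarrow \ \|g\|_{-s} \le \|h\|_{-s}, \quad \text{and} \quad \|Vv\|_{-s} \lesssim \|V\|_{L^{\frac{p+1}{p-1}}(\R^n)}\|v\|.
\end{equation}

\medskip \noindent - We set $F(u) := u - (-\Delta)^{-s}(|u|^{p-1}u)$, so that $\Gamma(u) = \|F(u)\|$. By \eqref{eq:basic}, the maps $F$ and $\Gamma$ are Lipschitz continuous on bounded subsets of $\Hs$.

\section{The interaction of bubbles}\label{sec:int}
\begin{defn}
Given a family $\{U_i = U[z_i,\lambda_i]\}_{i=1}^\nu$, we write $Z_i^a = Z^a[z_i,\lambda_i]$,
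\begin{equation}\label{eq:E}
\sigma = \sum_{i=1}^\nu U_i, \quad \text{and} \quad E = \sigma^p - \sum_{i=1}^\nu U_i^p = \sum_{i=1}^\nu \big(\sigma^{p-1} - U_i^{p-1}\big)U_i.
\end{equation}
Let $M(x) \ge m(x)$ be the two largest entries of the list $U_1(x),\ldots,U_\nu(x)$, with $m = 0$ if $\nu = 1$. We also fix a number $r$, depending only on $p$, such that $1 < r < \min\{2,\frac{p+1}{2}\}$.
\end{defn}

All the integrals that we need involve only two bubbles. The next lemma is proved in Appendix \ref{sec:app}.
\begin{lemma}\label{lemma:two}
Let $U_1$ and $U_2$ be any two bubbles, and $q = q_{12}$. Then
\begin{equation}\label{eq:two1}
q \le \frac{U_1}{U_2} \le q^{-1} \quad \text{and} \quad \int U_1^{p+1-\beta}U_2^\beta \simeq q^\beta \quad \text{for } \beta \in \{1,r\}.
\end{equation}
In particular, $\la U_1,U_2 \ra = \int U_1^pU_2 \simeq q$. If $q$ is small, then
\begin{equation}\label{eq:two2}
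\left\|\max\{U_1,U_2\}^{p-1}\min\{U_1,U_2\}\right\|_{-s} \simeq \om(q).
\end{equation}
Finally, there is $\kappa = \kappa(n,s) > 0$ such that, for $\lambda_1 \le \lambda_2$ and $q \to 0$,
\begin{equation}\label{eq:two3}
\la U_1,Z_2^{n+1} \ra = -(\kappa+o(1))q \quad \text{and} \quad \left|\la U_2,Z_1^{n+1} \ra\right| \le (\kappa+o(1))q.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemma:error}
If $\msq$ is small, then
\begin{equation}\label{eq:error}
\Gamma(\sigma) = \|E\|_{-s} \simeq \om(\msq) \quad \text{and} \quad \int M^{p+1-\beta}m^\beta \lesssim \msq^\beta \quad \text{for } \beta \in \{1,r\}.
\end{equation}
\end{lemma}
\begin{proof}
We have $F(\sigma) = -(-\Delta)^{-s}E$, and we may assume that $\nu \ge 2$. Since $m \le \frac{\sigma}{2}$, \eqref{eq:E} gives
\[(1-2^{1-p})\sigma^{p-1}m \le E \le \sigma^p - M^p \le p\sigma^{p-1}(\sigma-M).\]
Therefore
\begin{equation}\label{eq:Ept}
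E \simeq M^{p-1}m = \max_{i \ne j}\left[\max\{U_i,U_j\}^{p-1}\min\{U_i,U_j\}\right].
\end{equation}
The first estimate now follows from \eqref{eq:two2} and \eqref{eq:basic}. The second follows from \eqref{eq:two1}, because $M^{p+1-\beta}m^\beta \le \sum_{i \ne j}U_i^{p+1-\beta}U_j^\beta$.
\end{proof}

\begin{lemma}\label{lemma:closest}
There is $\delta_0 > 0$ with the following property. Suppose that a family $\{\tilde U_i\}_{i=1}^\nu$ has sum $\tilde\sigma$ and interaction $\tilde\msq \le \delta_0$, and that $\|u - \tilde\sigma\| \le \delta_0$. Then $\dist(u) = \|u-\sigma\|$ for a family $\{U_i\}_{i=1}^\nu$ such that
\[\msq \simeq \tilde\msq \quad \text{and} \quad \la u-\sigma, Z_i^a \ra = 0 \quad \text{for all } i \text{ and } a.\]
\end{lemma}
\begin{proof}
Consider any family $\{U_i\}_{i=1}^\nu$ with $\|u-\sigma\| \le \|u - \tilde\sigma\|$, so that $\|\sigma - \tilde\sigma\| \le 2\delta_0$. Inner products of bubbles are positive, so $\la \sigma,\tilde U_i \ra \ge \|U\|^2 - 2\delta_0\|U\| \gtrsim 1$. Hence, for each $i$, there is an index $k(i)$ with $\la U_{k(i)},\tilde U_i \ra \gtrsim 1$. By \eqref{eq:two1}, the interaction of these two bubbles is $\gtrsim 1$, and $U_{k(i)} \simeq \tilde U_i$ pointwise.

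If $k(i) = k(j)$ for some $i \ne j$, then $\tilde q_{ij} \simeq \int \tilde U_i^p\tilde U_j \simeq 1$, which is false for small $\delta_0$. So we may relabel to have $k(i) = i$, and then $q_{ij} \simeq \int U_i^pU_j \simeq \int \tilde U_i^p\tilde U_j \simeq \tilde q_{ij}$.

The lower bound on the interaction of $U_i$ with $\tilde U_i$ also confines $(z_i,\lambda_i)$ to a compact subset of $\R^n \times (0,\infty)$. Thus the distance is attained. Differentiating $\|u-\sigma\|^2$ in the parameters at a minimizer gives the orthogonality relations.
\end{proof}

\section{The linear theory}\label{sec:lin}
Let $\mcn_i$ be the span of $Z_i^1,\ldots,Z_i^{n+1}$, and $P_i$ the orthogonal projection of $\Hs$ onto $\mcn_i$. By \eqref{eq:Z}, scaling, and Theorem \ref{thm:A},
\begin{equation}\label{eq:N}
|Z| \lesssim \|Z\|\,U_i \quad \text{and} \quad \la v,Z \ra = p\int U_i^{p-1}Zv \quad \text{for } Z \in \mcn_i,\ v \in \Hs.
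\end{equation}
We define $B_iv := (-\Delta)^{-s}(pU_i^{p-1}v) - P_iv$.

\begin{lemma}\label{lemma:prod}
The operator $A := (I-B_1)\cdots(I-B_\nu)$ is invertible on $\Hs$, and
\[\|A^{-1}\| \lesssim 1, \quad \Big\|A - \Big(I - \sum_{i=1}^\nu B_i\Big)\Big\| = o(1).\]
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $\ker(I-K)$, and $B = K-P$. By Theorem \ref{thm:A}, $B$ is compact and self-adjoint and does not have the eigenvalue $1$, so $I-B$ is invertible. The maps $T_iv(x) = \lambda_i^\ga v(\lambda_i(x-z_i))$ are unitary on $\Hs$, and $B_i = T_iBT_i^{-1}$. Hence $\|A^{-1}\| \le \|(I-B)^{-1}\|^\nu$.

Expanding the product, we see that it remains to prove $\|B_iB_j\| = \|BT_i^{-1}T_jB\| = o(1)$ for $i \ne j$. As $B$ is a norm limit of operators of finite rank, it suffices to check that $\la T_iv,T_jw \ra = o(1)$ for fixed $v$ and $w$. By density, we may take $v = (-\Delta)^{-s}\varphi$ with $\varphi \in C_c^\infty(\R^n)$, and $w \in C_c^\infty(\R^n)$. Then $|\varphi| \le c\,U^p$ and $|w| \le c\,U$ for some $c = c(\varphi,w)$, so
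\[|\la T_iv,T_jw \ra| \le c^2\int U_i^pU_j \lesssim c^2\msq. \qedhere\]
\end{proof}

The following consequence will give both the stability estimate and the examples.
\begin{prop}\label{prop:G}
Let $G(\rho) := F(\sigma+\rho) + \sum_{i=1}^\nu P_i\rho$. There is $\eta \in (0,1)$, depending only on $n$, $s$, and $\nu$, such that for $\msq$ small,
\begin{equation}\label{eq:G}
\|\rho\| \lesssim \|G(\rho)\| + \om(\msq) \quad \text{whenever } \|\rho\| \le \eta.
\end{equation}
Moreover, $G(\rho_0) = 0$ for some $\rho_0 \in \Hs$ with $\|\rho_0\| \lesssim \om(\msq)$.
\end{prop}
\begin{proof}
Let $\|\rho\|, \|\rho'\| \le \eta$ and $w_t = t\rho + (1-t)\rho'$. Then
\[G(\rho) - G(\rho') = \Big(I - \sum_{i=1}^\nu B_i\Big)(\rho-\rho') - p(-\Delta)^{-s}\left[\int_0^1 V_t \dd t \cdot (\rho-\rho')\right]\]
where $V_t := |\sigma+w_t|^{p-1} - \sum_i U_i^{p-1}$. Set $\theta = \min\{1,p-1\}$. Comparing both terms of $V_t$ with $M^{p-1}$, we find
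\[|V_t| \lesssim (M+|w_t|)^{p-1-\theta}(m+|w_t|)^\theta.\]
Since $\int m^{p+1} \le \int M^pm \lesssim \msq$ by \eqref{eq:error}, H\"older's inequality and \eqref{eq:Sobolev} yield
\[\|V_t\|_{L^{\frac{p+1}{p-1}}(\R^n)} \lesssim \big(\msq^{\frac{1}{p+1}} + \eta\big)^\theta.\]
By \eqref{eq:basic} and Lemma \ref{lemma:prod}, we can thus fix $\eta$ so that, for all small $\msq$, the map $\Psi(\rho) := \rho - A^{-1}G(\rho)$ is $\frac12$-Lipschitz on the ball $\{\|\rho\| \le \eta\}$. Also, $\|\Psi(0)\| \lesssim \Gamma(\sigma) \lesssim \om(\msq)$. The inequality
\[\|\rho\| \le \|A^{-1}G(\rho)\| + \|\Psi(\rho)\| \le \|A^{-1}G(\rho)\| + \tfrac12\|\rho\| + \|\Psi(0)\|\]
proves \eqref{eq:G}. For small $\msq$, we have $\|\Psi(0)\| \le \frac{\eta}{2}$, so $\Psi$ is a contraction of the ball into itself. Its fixed point $\rho_0$ is a zero of $G$, and \eqref{eq:G} bounds its norm.
\end{proof}

\section{Quantitative stability estimate for all dimensions $n > 2s$}\label{sec:stab}
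We now prove the first part of Theorem \ref{thm:main}, in three steps.

\medskip \noindent \doublebox{\textsc{Step 1.}}
Assume \eqref{eq:mainc} with $\delta$ small. Let $\sigma$ be the closest sum given by Lemma \ref{lemma:closest}, and $\rho = u-\sigma$. Then $\|\rho\| \le \delta$, $\msq \lesssim \delta$, and $P_i\rho = 0$ for all $i$. Hence $G(\rho) = F(u)$, and \eqref{eq:G} becomes
\begin{equation}\label{eq:step1}
\|\rho\| \lesssim \Gamma(u) + \om(\msq).
\end{equation}
This finishes the case $\nu = 1$, where $\msq = 0$. For $\nu \ge 2$, we note that $\Gamma(u)$ is small, since $\Gamma(u) \lesssim \Gamma(\sigma) + \|\rho\| \lesssim \om(\delta)$. Therefore \eqref{eq:main} will follow from \eqref{eq:step1} once we know that $\msq \lesssim \Gamma(u)$.

\medskip \noindent \doublebox{\textsc{Step 2.}}
We expand the component of $F$ along $\mcn_j$. No orthogonality is assumed here.
\begin{lemma}\label{lemma:proj}
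If $\msq$ is small, $\|\rho\| \le 1$, and $Z \in \mcn_j$ satisfies $\|Z\| \lesssim 1$, then
\[\la F(\sigma+\rho),Z \ra = -\sum_{i \ne j}\la U_i,Z \ra + O(\|\rho\|^2) + o(\msq).\]
\end{lemma}
\begin{proof}
Put
\[R = E - pU_j^{p-1}(\sigma-U_j) \quad \text{and} \quad N = |\sigma+\rho|^{p-1}(\sigma+\rho) - \sigma^p - p\sigma^{p-1}\rho.\]
We use $\la \sigma,Z \ra = \int \sum_i U_i^pZ$, and we apply \eqref{eq:N} to $\la \rho,Z \ra$ and $\la \sigma-U_j,Z \ra$. This gives
\[\la F(\sigma+\rho),Z \ra + \sum_{i \ne j}\la U_i,Z \ra = -\int RZ - p\int\big(\sigma^{p-1}-U_j^{p-1}\big)Z\rho - \int NZ.\]
Recall that $|Z| \lesssim U_j$. We estimate the three integrals in turn.

At points where $U_j = M$, we have $\sigma - U_j \lesssim m \le M$, so Taylor's formula gives $|R| \lesssim M^{p-2}m^2 + m^p$. Elsewhere $U_j \le m$, and $|R| \lesssim M^{p-1}m + m^{p-1}M$ by \eqref{eq:Ept}. In both cases,
\[|R|U_j \lesssim M^{p-1}m^2 + Mm^p \le 2M^{p+1-r}m^r.\]
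By \eqref{eq:error}, the first integral is $O(\msq^r) = o(\msq)$.

By \eqref{eq:E}, $|(\sigma^{p-1}-U_j^{p-1})Z| \lesssim E$. So \eqref{eq:basic} and \eqref{eq:error} bound the second integral by a multiple of $\om(\msq)\|\rho\| \le \om(\msq)^2 + \|\rho\|^2$, and $\om(\msq)^2 = o(\msq)$.

Finally, $|N| \lesssim \sigma^{p-2}\rho^2$ where $|\rho| \le \frac{\sigma}{2}$, and $|N| \lesssim |\rho|^p$ where $|\rho| > \frac{\sigma}{2}$. Thus $|NZ| \lesssim |N|\sigma \lesssim \sigma^{p-1}\rho^2 + |\rho|^{p+1}$. By H\"older's inequality and \eqref{eq:Sobolev}, the third integral is $O(\|\rho\|^2)$.
\end{proof}

\noindent \doublebox{\textsc{Step 3.}}
Order the bubbles so that $\lambda_1 \le \cdots \le \lambda_\nu$. By \eqref{eq:two3},
\[-\sum_{j=1}^\nu j\sum_{i \ne j}\la U_i,Z_j^{n+1} \ra = -\sum_{i<j}\left[j\la U_i,Z_j^{n+1} \ra + i\la U_j,Z_i^{n+1} \ra\right] \ge \sum_{i<j}\big(\kappa(j-i) + o(1)\big)q_{ij} \ge \frac{\kappa}{2}\msq.\]
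Lemma \ref{lemma:proj} and \eqref{eq:step1} now yield
\[\frac{\kappa}{2}\msq \le \Big\la F(u),\sum_{j=1}^\nu jZ_j^{n+1} \Big\ra + O(\|\rho\|^2) + o(\msq) = O\big(\Gamma(u) + \Gamma(u)^2\big) + o(\msq).\]
Since $\msq$ and $\Gamma(u)$ are small, we conclude that $\msq \lesssim \Gamma(u)$. This proves \eqref{eq:main}. \qed

\section{Sharpness of the estimate}\label{sec:sharp}
Let $\nu \ge 2$, and let $\{U_i\}_{i=1}^\nu$ be any family with $\msq$ small. Suppose that $\|u-\sigma\| \le \delta_0$, and let $\sigma'$ be the closest sum to $u$ given by Lemma \ref{lemma:closest}. Its interaction is comparable to $\msq$. By \eqref{eq:error} and the Lipschitz continuity of $\Gamma$,
\begin{equation}\label{eq:lower}
\dist(u) = \|u-\sigma'\| \gtrsim |\Gamma(u) - \Gamma(\sigma')| \quad \text{and} \quad \Gamma(\sigma') \simeq \om(\msq).
\end{equation}
We will choose $u$ so that $\Gamma(u)$ is either much larger or much smaller than $\om(\msq)$.

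\medskip \noindent \textit{Case 1: $2s < n < 6s$.} Take $u = (1+\varepsilon)\sigma$ with $\varepsilon = \msq^{1/2}$. Then
\[F(u) = \left[(1+\varepsilon) - (1+\varepsilon)^p\right]\sigma - (1+\varepsilon)^p(-\Delta)^{-s}E.\]
As $\|\sigma\| \simeq 1$ and $\|E\|_{-s} \simeq \msq$, we get $\Gamma(u) \simeq \msq^{1/2}$. So \eqref{eq:lower} gives $\dist(u) \gtrsim \Gamma(u) > 0$.

\medskip \noindent \textit{Case 2: $n \ge 6s$.} Take $u = \sigma + \rho_0$ with $\rho_0$ from Proposition \ref{prop:G}, so that $F(u) = -\sum_i P_i\rho_0$. For a unit vector $Z \in \mcn_j$, Lemma \ref{lemma:proj} and $\|\rho_0\|^2 \lesssim \om(\msq)^2 = o(\msq)$ give
\[\la P_j\rho_0,Z \ra = -\la F(u),Z \ra - \sum_{i \ne j}\la P_i\rho_0,Z \ra = \sum_{i \ne j}\la U_i - P_i\rho_0,Z \ra + o(\msq).\]
By \eqref{eq:N}, $|U_i - P_i\rho_0| \lesssim U_i$, and each term of the last sum is $O(\int U_j^pU_i) = O(\msq)$. Hence $\|P_j\rho_0\| \lesssim \msq$ for every $j$, and so $\Gamma(u) \lesssim \msq$. In these dimensions $\msq = o(\om(\msq))$. Therefore \eqref{eq:lower} gives
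\[\dist(u) \gtrsim \om(\msq) \gtrsim \om(\Gamma(u)).\]
Moreover $\Gamma(u) > 0$, since otherwise \eqref{eq:main} would force $\dist(u) = 0$.

\medskip
In both cases $\|u-\sigma\| + \Gamma(u) \to 0$ as $\msq \to 0$, and \eqref{eq:sharp} holds. The proof of Theorem \ref{thm:main} is complete. \qed

\appendix
\section{Technical computations}\label{sec:app}
Here we prove Lemma \ref{lemma:two}. Define $d \ge 0$ by
\begin{equation}\label{eq:d}
2\cosh d = \frac{\lambda_1}{\lambda_2} + \frac{\lambda_2}{\lambda_1} + \lambda_1\lambda_2|z_1-z_2|^2, \quad \text{so that } q = (2\cosh d)^{-\ga} \simeq e^{-\ga d}.
\end{equation}
This is the hyperbolic distance between the points $(z_i,\lambda_i^{-1})$ of the upper half-space.

\subsection{Reduction to concentric bubbles}\label{subsec:red}
We can write $U_i = \alpha_{n,s}(a_i|x|^2 - 2b_i \cdot x + c_i)^{-\ga}$ with $(a_i,b_i,c_i) = (\lambda_i, \lambda_iz_i, \lambda_i^{-1} + \lambda_i|z_i|^2)$. The triples arising from bubbles are exactly those with $a > 0$ and $ac - |b|^2 = 1$, and
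\[2\cosh d = a_1c_2 + a_2c_1 - 2b_1 \cdot b_2.\]
The Kelvin transform $v \mapsto |x|^{-2\ga}v(x^*)$, where $x^* = x/|x|^2$, interchanges $a_i$ and $c_i$. It therefore maps bubbles to bubbles and preserves $d$, as do the translations and the dilations $v \mapsto \lambda^\ga v(\lambda\,\cdot)$.

These transformations also preserve the bounds of $U_1/U_2$, the integrals in \eqref{eq:two1}, and the norm in \eqref{eq:two2}. For the Kelvin transform, this follows from \eqref{eq:Riesz} and the identities
\[\textup{d}x^* = |x|^{-2n}\dd x, \quad |x^*-y^*| = \frac{|x-y|}{|x||y|}, \quad \ga(p+1) = n.\]

Suppose that $z_1 \ne z_2$. On the line through $z_1$ and $z_2$, there is a point $\xi$ for which $|z_i-\xi|^2 + \lambda_i^{-2}$ has the same value $\ell^2$ for $i = 1,2$. Translate the origin to a point of this line at distance $\ell$ from $\xi$. Then $z_i$ is parallel to $\xi$ and $|z_i|^2 + \lambda_i^{-2} = 2\xi \cdot z_i$, so $b_i/c_i = \xi/(2|\xi|^2)$ for both $i$. In other words, the Kelvin transforms of $U_1$ and $U_2$ have the same center.

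After a translation, a dilation, and possibly one more Kelvin transform, every pair thus becomes $U_1 = U[0,1]$ and $U_2 = U[0,e^{-d}]$. With $t = \log|x|$, we then have
\begin{equation}\label{eq:cyl}
|x|^\ga U_1 = \alpha_{n,s}(2\cosh t)^{-\ga} \simeq e^{-\ga|t|}, \quad |x|^\ga U_2 = \alpha_{n,s}(2\cosh(t-d))^{-\ga} \simeq e^{-\ga|t-d|}.
\end{equation}

\subsection{Derivation of \eqref{eq:two1}}
By \eqref{eq:cyl}, $q \le e^{-\ga d} \le U_1/U_2 \le e^{\ga d} \le q^{-1}$. Since $d - |t| \le |t-d| \le d + |t|$ and $2\beta < p+1$,
\[\int U_1^{p+1-\beta}U_2^\beta \simeq \int_\R e^{-\ga(p+1-\beta)|t| - \ga\beta|t-d|} \dd t \simeq e^{-\ga\beta d} \simeq q^\beta.\]

\subsection{Derivation of \eqref{eq:two2}}
Write $\max\{U_1,U_2\}^{p-1}\min\{U_1,U_2\} = |x|^{-\ga p}g(\log|x|)$. In polar coordinates, \eqref{eq:Riesz} shows that the square of the norm in \eqref{eq:two2} equals
\[c_{n,s}\iint_{\R^2} g(t)g(t')k(t-t') \dd t \dd t' \quad \text{where } k(\tau) := \iint_{\Sp^{n-1} \times \Sp^{n-1}} \frac{\textup{d}\vartheta \dd\vartheta'}{|e^{\tau/2}\vartheta - e^{-\tau/2}\vartheta'|^{2\ga}}.\]
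(For $n = 1$, the measure on $\Sp^0$ is the counting measure.) The kernel $k$ is positive, and $k \gtrsim 1$ on $[-1,1]$. It is also integrable, because $0 < 2\ga < n$ and, with $e_1 = (1,0,\ldots,0)$,
\[\int_\R k(\tau) \dd\tau = |\Sp^{n-1}|\int \frac{\textup{d}y}{|y|^{n-\ga}|y-e_1|^{2\ga}} < \infty.\]
Young's inequality bounds the double integral from above by a multiple of $\int_\R g^2$. The reverse bound holds as well, since $g(t) \simeq g(t')$ for $|t-t'| \le 1$ by \eqref{eq:cyl}.

Finally, $g$ is symmetric about $t = \frac d2$, and $g(t) \simeq e^{-\ga(p-1)|t|}e^{-\ga(d-t)}$ for $t \le \frac d2$. Hence, for large $d$,
\[\int_\R g^2 \dd t \simeq q^2\left(1 + \int_0^{d/2} e^{2\ga(2-p)t} \dd t\right) \simeq \begin{cases}
q^2 &\text{if } p > 2,\\
q^2|\log q| &\text{if } p = 2,\\
q^p &\text{if } p < 2.
\end{cases}\]

\subsection{Derivation of \eqref{eq:two3}}
We return to an arbitrary pair of bubbles. By Appendix \ref{subsec:red}, $\la U_1,U_2 \ra = \phi(d)$, where $\phi(d) := \int U^p\,U[0,e^{-d}]$. By \eqref{eq:Z}, the functions $e^{\ga d}Z^{n+1}[0,e^{-d}]$ are uniformly bounded and tend pointwise to $\ga\alpha_{n,s}$ as $d \to \infty$. Since $U^p \in L^1(\R^n)$, dominated convergence gives
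\[\phi'(d) = -\int U^pZ^{n+1}[0,e^{-d}] = -(\kappa+o(1))q \quad \text{with } \kappa := \ga\alpha_{n,s}\int U^p.\]
Differentiating $\la U_1,U_2 \ra = \phi(d)$ and \eqref{eq:d} with respect to $\lambda_j$, we obtain
\[\la U_i,Z_j^{n+1} \ra = \phi'(d)\,\frac{\cosh d - \lambda_i/\lambda_j}{\sinh d} \quad \text{for } \{i,j\} = \{1,2\}.\]
The last fraction is $1+o(1)$ if $\lambda_i \le \lambda_j$. In any case, its absolute value is at most $\coth d = 1+o(1)$, because $0 < \lambda_i/\lambda_j \le 2\cosh d$. This proves \eqref{eq:two3}. \qed

\end{document}
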